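# Finite-Time Quantum Landauer Principle without the Born–Markov Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finite-time corrections to the quantum Landauer bound are known for Lindblad dynamics and, at strong coupling, for a slowly driven noninteracting level. We prove such a correction for the exact dynamics of any finite-dimensional system coupled linearly to a thermal bosonic bath. Lowering the entropy by $\Delta S$ in a time $\tau$ releases heat $\beta Q\ge\Delta S+\Delta S^2/(2\tau\Theta)$. The rate $\Theta$ depends only on the bath spectrum and consists of a golden-rule part and a memory part. The bound holds for every coupling strength, duration, and control protocol. For a qudit, the correction grows as $(\ln d)^2$, whereas corrections based on the trace distance saturate. We also bound the probability that a single run erases the memory at low cost. Both results follow from an inequality for the generating function of heat that becomes sharp at weak coupling. For weak coupling and slow processes, the bound on the mean heat is optimal within a factor of two.

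***Introduction.***—Removing entropy $\Delta S$ from a memory sends at least $\Delta S/\beta$ of heat into a bath at inverse temperature $\beta$ [1,2]. This limit is approached only in very slow processes, so the cost of practical erasure is governed by corrections in the duration $\tau$. Proesmans and coworkers found a $1/\tau$ correction for classical bits [3]. Van Vu and Saito [4] treated a qudit that starts in $\varrho_0=\mathbb I/d$ and obeys a Lindblad equation with detailed balance. They proved

$$
\beta Q\ge\Delta S+\frac{\|\varrho_0-\varrho_\tau\|_1^2}{2\tau\overline\gamma_\tau},\tag{1}
$$

where $\overline\gamma_\tau$ is the mean number of jumps per unit time. Related bounds were obtained in Ref. [5], and tight versions in Refs. [6,7]. All of them assume Markovian dynamics, and Ref. [4] left the non-Markovian case open.

This restriction matters even at weak coupling. The known error estimates for the Born–Markov approximation give a small but fixed error per unit time [8], while the term to be bounded decays as $1/\tau$. At fixed coupling, these estimates therefore do not transfer Ineq. (1) to the exact dynamics. They leave open whether a protocol could use bath memory to make the dissipation decay faster than $1/\tau$.

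Several results go beyond the Markovian setting. Rolandi and Perarnau-Llobet found the leading slow-driving correction for one noninteracting fermionic level at strong coupling [9]. Shiraishi and Tajima constrained engines attached to lattice baths, with a coefficient set by the region inside the Lieb–Robinson cone [10]. Funo, Van Vu, and Saito recently extended the current–dissipation tradeoff of Ref. [11] to Gaussian baths with memory [12]. Their tradeoff relations concern classical generalized Langevin dynamics. To our knowledge, no bound governed by the relaxation rate is known for general quantum systems in such baths.

We therefore ask two questions. (i) Does the $1/\tau$ cost, with a coefficient inversely proportional to the relaxation rate, survive in exact quantum dynamics under unrestricted control? (ii) How often can a single run avoid this cost? Inequality (8) answers the first question affirmatively, and Ineqs. (13) and (14) answer the second. We then examine their tightness and evaluate them for an Ohmic bath. All proofs are in the Supplemental Material (SM) below.

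***Setup and first main result.***—We set $\hbar=k_{\rm B}=1$. A finite-dimensional system interacts with a bath of harmonic oscillators during $0\le t\le\tau$:

$$
H^{\rm tot}_t=H_t+\sum_aA_a(t)\otimes B_a+H_B,\qquad\|A_a(t)\|_\infty\le1.\tag{2}
$$

The Hermitian operators $H_t$ and $A_a(t)$ are arbitrary piecewise continuous controls. Instantaneous unitaries on the system are also allowed. The finitely many fields $B_a$ are linear in disjoint sets of modes and contain the coupling strengths. The initial state is $\varrho_0\otimes\pi$, where $\varrho_0$ is arbitrary and $\pi\propto e^{-\beta H_B}$.

In the continuum limit, the bath is specified by

$$
C_a(t):=\langle B_a(t)B_a(0)\rangle=\int\frac{d\omega}{2\pi}\gamma_a(\omega)e^{-i\omega t},\qquad\gamma_a(-\omega)=e^{-\beta\omega}\gamma_a(\omega).\tag{3}
$$

Here $\gamma_a(\omega)$ is the golden-rule rate for emitting energy $\omega$. We assume that it is bounded and that $\int(1+\omega^2)\gamma_a\,d\omega<\infty$.

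Let $U$ be the exact propagator and $\varrho_\tau$ the final system state. As in Refs. [2,9], the entropy decrease and the heat are

$$
\Delta S:=S(\varrho_0)-S(\varrho_\tau),\qquad Q:={\rm tr}\{(U^\dagger H_BU-H_B)\,\varrho_0\otimes\pi\}.\tag{4}
$$

The entropy production is $\Sigma:=\beta Q-\Delta S\ge0$.

Two properties of the bath enter our bounds. Put $\tilde\gamma_a(\omega):=\sqrt{\gamma_a(\omega)\gamma_a(-\omega)}$ and let $0<\lambda<1/2$. The *golden-rule term* $w_a(\lambda)$ is the smallest $w\ge0$ such that

$$
[\gamma_a(\omega)+w][\gamma_a(-\omega)+w]\ge\tilde\gamma_a(\omega)^2\cosh^2(\lambda\beta\omega)\quad\text{for all }\omega.\tag{5}
$$

The *memory term* is

$$
\begin{aligned}
M(\lambda)&:=\iint_{\mathbb R^2}|u-u'|K(u)K(u')\,du\,du',\qquad K:=\sum_a|k_a|,\\
k_a(u)&:=\int\frac{d\omega}{2\pi}\tilde\gamma_a(\omega)\sinh(\lambda\beta\omega)\sin(\omega u).
\end{aligned}\tag{6}
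$$

The former is linear and the latter quadratic in the overall scale of the rates. We combine them as

$$
\Lambda(\lambda):=\sum_aw_a(\lambda)+M(\lambda),\qquad\Theta:=\sup_{0<\lambda<1/2}\frac{(1-2\lambda)\Lambda(\lambda)}{\lambda^2}.\tag{7}
$$

Our first main result is that every process with $\Delta S\ge0$ satisfies

$$
\boxed{\;\beta Q\ge\Delta S+\frac{\Delta S^2}{2\tau\Theta}\;}\tag{8}
$$

No expansion in the coupling or the driving speed is involved. The rate $\Theta$ is independent of the system, the protocol, and $\tau$. It obeys

$$
\Theta\le\sum_a\sup_\omega\gamma_a(\omega)+8\chi_0\chi_1+\frac{4}{\sqrt3}\beta\chi_0^2,\qquad\chi_r:=\sum_a\int_{\mathbb R}|t|^r\,|{\rm Im}\,C_a(t)|\,dt.\tag{9}
$$

We now discuss three consequences.

First, $\Theta$ is finite whenever the response functions ${\rm Im}\,C_a$ have a finite first moment. In that case no use of coherence, fast pulses, or system–bath correlations can beat the $1/\tau$ law. At weak coupling, memory changes the coefficient of the bound only by a relative amount of the order of the relaxation rate times the bath correlation time. This holds uniformly in $\tau$.

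Second, consider erasure from $\varrho_0=\mathbb I/d$ with error $\epsilon=\|\varrho_\tau-|0\rangle\langle0|\|_1$. The Fannes–Audenaert inequality [13] gives $\Delta S\ge\ln d-(\epsilon/2)\ln(d-1)-h_2(\epsilon/2)$, where $h_2$ is the binary entropy. As $\epsilon\to0$,

$$
\beta Q\ge\ln d+\frac{(\ln d)^2}{2\tau\Theta}.\tag{10}
$$

The same bound holds if the memory is assisted by an initially uncorrelated ancilla whose reduced state is restored. Indeed, by subadditivity the total entropy decrease is then at least that of the memory.

Third, the numerator in Ineq. (10) is unbounded in $d$, whereas that in Ineq. (1) never exceeds $4$. The same growth appears in the Lindblad class of Ref. [4], for which a short separate argument gives

$$
\beta Q\ge\Delta S+\frac{e^2\Delta S^2}{4\tau\overline\Gamma},\qquad\overline\Gamma:=\frac1\tau\int_0^\tau\sum_k\|L_k(t)\|_\infty^2\,dt,\tag{11}
$$

where $L_k$ are the jump operators. Reference [4] makes Ineq. (1) independent of the trajectory by using $\overline\gamma_\tau\le\overline\Gamma$. For complete erasure, this yields the correction $2(1-1/d)^2/(\tau\overline\Gamma)$. Inequality (11) exceeds it for every $d\ge2$, by a factor that diverges with $d$. The order $(\ln d)^2$ is correct in this class: slowly erasing $N=\log_2d$ bits one after another dissipates $\pi^2N^2/(4\tau\overline\Gamma)$, by the single-bit result of Refs. [9,14].

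***Second main result.***—Inequality (8) follows from a constraint on the whole heat distribution. Let $q$ be the difference between measurements of $H_B$ at times $\tau$ and $0$, so that $\langle q\rangle=Q$. Its statistics are encoded in the map

$$
\mathcal M_\eta(X):={\rm tr}_B\{e^{-\eta H_B}U(X\otimes e^{\eta H_B}\pi)U^\dagger\},\tag{12}
$$

through $\langle e^{-\eta q}\rangle={\rm tr}\{\mathcal M_\eta(\varrho_0)\}$. Our second main result is that, for every system operator $X$,

$$
\boxed{\;\|\mathcal M_{\beta(1/2-\lambda)}(X)\|_{\rm F}\le e^{\tau\Lambda(\lambda)}\|X\|_{\rm F}\;}\tag{13}
$$

where $\|\cdot\|_{\rm F}$ is the Frobenius norm. The exponent is linear in $\tau$ and, for small $\lambda$, quadratic in $\lambda$. These two properties together produce the $1/\tau$ law.

Now let $\varrho_0=\mathbb I/d$, and call a run successful if a final measurement finds the memory in $|0\rangle$. For every real $\xi$, Ineq. (13) implies

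$$
\Pr\left[\text{success and }\beta q\le\ln d+\xi\right]\le\exp\left[-\frac{(\ln d)^2-2\tau\Theta\xi}{4(\tau\Theta+\ln d)}\right].\tag{14}
$$

The integral fluctuation theorem bounds this probability only by $e^{\xi}$, which is trivial at the Landauer cost $\xi=0$. Inequality (14) shows that erasure at that cost is exponentially unlikely for a large memory when $\tau\Theta\ll(\ln d)^2$.

***Tightness and demonstration with an Ohmic bath.***—Consider one field with a smooth, rapidly decaying spectrum. Let the coupling tend to zero with $\tau\gamma(\omega)$ fixed. Then $\tau M\to0$, and an explicit protocol attains the remaining exponent $\tau w(\lambda)$ in Ineq. (13), for every $\lambda$.

For slow processes in this limit, Ineq. (13) gives $\Sigma\ge[1-o(1)]\Delta S^2/(2\tau G)$, where

$$
G:=\sup_\omega\,(\beta\omega)^2\frac{\gamma(\omega)\gamma(-\omega)}{\gamma(\omega)+\gamma(-\omega)}\tag{15}
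$$

is the largest thermal conductance between the bath and a qubit. With suitable initial states, the same protocol approaches $\Sigma=\Delta S^2/(\tau G)$. The best general coefficient is thus determined within a factor of two.

As an example, take $\gamma(\omega)=\alpha\omega e^{-\omega^2/\omega_c^2}/(1-e^{-\beta\omega})$. For a large cutoff, these are the rates of the spin-boson example in Ref. [4]. For every $\alpha$, $\beta$, and $\omega_c$, we find $\beta\Theta\le1.35\alpha+2\pi\alpha^2$. In ordinary units,

$$
Q\ge k_{\rm B}T\Delta S+\frac{\hbar\,\Delta S^2}{(2.7\alpha+4\pi\alpha^2)\,\tau}.\tag{16}
$$

The correction depends on neither the temperature nor the cutoff. At the value $\alpha=0.2$ used in Ref. [4], erasing one bit costs at least $0.46\hbar/\tau$ above the Landauer limit under the exact dynamics, whatever the protocol.

***Summary.***—We proved a finite-time Landauer principle for exact non-Markovian dynamics in a bosonic bath, for both the mean heat and single runs. Its coefficient is computed from the bath spectrum alone, and its correction grows quadratically with the erased entropy.

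Some limitations remain. Inequality (8) does not imply Ineq. (1) for each Lindblad protocol. The latter uses the actual jump count and can be stronger for small memories or weak partial erasure. We have not removed the factor of two, and we do not claim that the memory term is optimal at strong coupling. Non-Gaussian baths and a non-Markovian version of the coherence bound of Ref. [4] also remain open.

---

## Supplemental Material

The derivation uses the influence functional with a counting field [15,16] and a doubling of the bath as in Ref. [17]. Obtaining Landauer bounds from a generating function by Jensen's inequality follows Ref. [18]. The observation that an exponential weight is anti-Hermitian to first order is familiar from Davies' heat-kernel method [19]. The step that makes this observation usable in the presence of memory is Proposition 1.

### S1. Path-sum expression of the generating map

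We work in the interaction picture of $H_t+H_B$ and keep the notation $A_a(t)$. This conjugates the output of $\mathcal M_\eta$ by a unitary and does not affect norms. System operators form a Hilbert space under the Frobenius inner product. On this space, $A^{\rm L}X:=AX$ and $A^{\rm R}X:=XA$ are Hermitian for Hermitian $A$. Every left multiplication commutes with every right multiplication.

For $\eta=\beta(1/2-\lambda)$, Eq. (3) gives

$$
\begin{aligned}
\langle B_a(s)e^{-\eta H_B}B_a(t)e^{\eta H_B}\rangle&=\int\frac{d\omega}{2\pi}\gamma_a(\omega)e^{-\eta\omega}e^{i\omega(t-s)}=(r_a+ik_a)(t-s),\\
r_a(u)&:=\int\frac{d\omega}{2\pi}\tilde\gamma_a(\omega)\cosh(\lambda\beta\omega)\cos(\omega u).
\end{aligned}\tag{S1}
$$

Both $r_a$ and $k_a$ are real. Expanding $U$ and $U^\dagger$ in Eq. (12) and applying Wick's theorem yields $\mathcal M_\eta=\mathcal T e^{-\Phi[A^{\rm L},A^{\rm R}]}$, where $\mathcal T$ denotes time ordering and

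$$
\begin{aligned}
\Phi[x,y]:=\sum_a\Big\{&\iint_{t>s}\big[C_a(t-s)x_a(t)x_a(s)+C_a(t-s)^*y_a(t)y_a(s)\big]dt\,ds\\
&-\iint(r_a+ik_a)(t-s)\,x_a(t)y_a(s)\,dt\,ds\Big\}.
\end{aligned}\tag{S2}
$$

All times lie in $[0,\tau]$.

For $0\le\eta\le\beta$, each kernel is bounded by $C_a(0)$. For the mixed kernel, this holds because $\int\gamma_ae^{-\eta\omega}d\omega/2\pi$ is convex in $\eta$ and equals $C_a(0)$ at both ends. The series is therefore dominated in norm by that of $\exp[2\tau^2\sum_aC_a(0)]$ and depends continuously on the kernels. As usual, it is derived for finitely many modes, and the continuum limit is taken at fixed $\tau$.

Divide $[0,\tau]$ into $N$ intervals $I_m$ of length $\delta=\tau/N$, with midpoints $t_m$. Order the pairs $j=(m,a)$ lexicographically and number them $1,\dots,J$. Write the spectral decomposition $A_j:=A_a(t_m)=\sum_xxP_j(x)$.

In each term of the series, replace $A_a(t)$ by $A_j$ for $t\in I_m$, and replace time ordering by ordering in $j$. The resulting series sums to

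$$
\mathcal M_\eta^{(N)}=\sum_{x,y}e^{-\Phi[x,y]}\,P^{\rm L}_J(x_J)\cdots P_1^{\rm L}(x_1)\,P_J^{\rm R}(y_J)\cdots P_1^{\rm R}(y_1),\tag{S3}
$$

where $x_a(t)=x_{(m,a)}$ and $y_a(t)=y_{(m,a)}$ on $I_m$. Almost every tuple of integration times consists of distinct continuity points of the $A_a$. These points lie in different intervals once $N$ is large. Hence $\mathcal M_\eta^{(N)}\to\mathcal M_\eta$ by dominated convergence.

### S2. Bound on the generating map [Ineq. (13)]

We need two propositions. The first controls the imaginary kernel $ik_a$, which acts as a Hamiltonian coupling between the left and right sides at unequal times. It shows that such a coupling violates unitarity only through pairs of couplings whose time order differs on the two sides.

**Proposition 1.** *Let $\mathfrak A$ and $\mathfrak B$ be commuting von Neumann algebras. For $1\le j\le J$, let $W_j\in\mathfrak A$ be unitary, and let $Z_j=\sum_xxE_j(x)\in\mathfrak A$ be Hermitian with finite spectrum in $[-1,1]$. Let $W_j'$ and $Z_j'=\sum_yyE_j'(y)$ be such operators in $\mathfrak B$. For a real matrix $\kappa$, define*

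$$
\mathcal V_\kappa[f]:=\sum_{x,y}f(x,y)\,e^{i\sum_{jl}\kappa_{jl}x_jy_l}\,W_JE_J(x_J)\cdots W_1E_1(x_1)\,W'_JE'_J(y_J)\cdots W'_1E'_1(y_1).
$$

*If $f$ is a product of single-variable functions of modulus at most one, then*

$$
\|\mathcal V_\kappa[f]\|\le\exp\Big(2\sum_{j'<j,\;l'>l}|\kappa_{jl}|\,|\kappa_{j'l'}|\Big).\tag{S4}
$$

*Proof.* For a matrix $\bar\kappa$ with nonnegative entries, let $\nu(\bar\kappa)$ be the supremum of $\|\mathcal V_\kappa[1]\|$ over all choices of the unitaries and all real $\kappa$ with $|\kappa_{jl}|\le\bar\kappa_{jl}$. This quantity is finite and nondecreasing in each entry, and $\nu(0)=1$.

A function of modulus at most one is the average of two functions of modulus one. A factor $u(x_j)$ of modulus one can be absorbed by replacing $W_j$ with $W_ju(Z_j)$, and likewise for $y_l$. Therefore

$$
\|\mathcal V_\kappa[f]\|\le\nu(\bar\kappa)\tag{S5}
$$

for every admissible $f$ and $\kappa$.

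We raise the entries of $\bar\kappa$ from zero to their final values one at a time, in lexicographic order. Suppose that $(j,l)$ is the current entry, and write $\nu_\theta$ for the value of $\nu$ when $\bar\kappa_{jl}=\theta$. Define the commuting Hermitian contractions

$$
\hat Z:=(W_J\cdots W_j)Z_j(W_J\cdots W_j)^\dagger,\qquad\hat Z':=(W'_J\cdots W'_l)Z'_l(W'_J\cdots W'_l)^\dagger.
$$

All rows after the $j$th still vanish, so the sums over $x_{j+1},\dots,x_J$ remove the corresponding projectors. Consequently,

$$
\frac{\partial\mathcal V_\kappa[1]}{\partial\kappa_{jl}}=i\mathcal V_\kappa[x_jy_l]=i\hat Z\,\mathcal V_\kappa[y_l]=i\hat Z\hat Z'\,\mathcal V_\kappa[1]+i\hat ZR_\kappa,\tag{S6}
$$

where $R_\kappa:=\mathcal V_\kappa[y_l]-\hat Z'\mathcal V_\kappa[1]$.

By the same argument, $R_\kappa=0$ if all entries $\kappa_{j'l'}$ with $l'>l$ vanish. For each such entry, Ineq. (S5) gives

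$$
\Big\|\frac{\partial R_\kappa}{\partial\kappa_{j'l'}}\Big\|=\big\|\mathcal V_\kappa[x_{j'}y_{l'}y_l]-\hat Z'\mathcal V_\kappa[x_{j'}y_{l'}]\big\|\le2\nu_{|\kappa_{jl}|}.
$$

At the present stage, such an entry can be nonzero only if $j'<j$. Turning these entries on from zero therefore gives

$$
\|R_\kappa\|\le2b\,\nu_{|\kappa_{jl}|},\qquad b:=\sum_{j'<j,\;l'>l}\bar\kappa_{j'l'}.
$$

The operator $\hat Z\hat Z'$ is Hermitian and independent of $\kappa$. Multiply Eq. (S6) by the unitary $e^{-i\kappa_{jl}\hat Z\hat Z'}$, integrate over $\kappa_{jl}$, and take the supremum. This yields

$$
\nu_\theta\le\nu_0+2b\int_0^\theta\nu_{\theta'}\,d\theta'.
$$

Gronwall's inequality gives $\nu_\theta\le\nu_0e^{2b\theta}$. Multiplying these factors over all entries and using Ineq. (S5) proves the claim. ∎

The second proposition represents the rest of $\Phi$ by unitary dynamics, at the price of adding white noise of strength $w_a$. For a family of kernels $g_a$, and for $j=(m,a)$ and $l=(m',a')$, write

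$$
[g]_{jl}:=\delta_{aa'}\int_{I_m}dt\int_{I_{m'}}ds\,g_a(t-s).
$$

**Proposition 2.** *There are Hermitian linear fields $F_j,F_j'$ on a bosonic Fock space, with $[F_j,F_l']=0$, whose vacuum correlations are*

$$
\langle F_jF_l\rangle=\langle F_j'F_l'\rangle^*=[C]_{jl}+w_a\delta\cdot\delta_{jl},\qquad\langle F_jF'_l\rangle=[r]_{jl}.\tag{S7}
$$

*Proof.* Identify coefficient vectors with pairs of step functions. By Parseval's identity, the quadratic form of the Hermitian matrix specified by Eq. (S7) is a sum over $a$ of frequency integrals of the quadratic forms of

$$
\begin{pmatrix}\gamma_a(\omega)+w_a&\tilde\gamma_a(\omega)\cosh(\lambda\beta\omega)\\ \tilde\gamma_a(\omega)\cosh(\lambda\beta\omega)&\gamma_a(-\omega)+w_a\end{pmatrix}.
$$

These matrices are positive semidefinite by Eq. (5). Thus Eq. (S7) specifies the Gram matrix of some vectors $v_j,v_j'$. Take $F_j=c(v_j)+c^\dagger(v_j)$ and $F_j'=c(v_j')+c^\dagger(v_j')$, where $c$ is the annihilation operator. Since $r_a$ is real, $[F_j,F_l']=2i\,{\rm Im}[r]_{jl}=0$. ∎

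We can now prove Ineq. (13). We may assume $M(\lambda)<\infty$, in which case $K$ is integrable. Linear fields $Y_i$ satisfy

$$
\langle e^{Y_n}\cdots e^{Y_1}\rangle=\exp\Big(\tfrac12\sum_i\langle Y_i^2\rangle+\sum_{i>i'}\langle Y_iY_{i'}\rangle\Big).
$$

Put $z_j:=\iint_{t>s;\,t,s\in I_m}C_a(t-s)\,dt\,ds$, so that $[C]_{jj}=2{\rm Re}\,z_j$. Comparison with Eq. (S2) gives the exact identity

$$
\begin{aligned}
e^{-\Phi[x,y]}={}&e^{\tau\sum_aw_a}\,f(x,y)\,e^{i\sum_{jl}[k]_{jl}x_jy_l}\\
&\times\big\langle e^{-ix_JF_J}\cdots e^{-ix_1F_1}\,e^{iy_JF'_J}\cdots e^{iy_1F'_1}\big\rangle,
\end{aligned}\tag{S8}
$$

where

$$
f(x,y)=\prod_je^{-w_a\delta(1-x_j^2)/2-ix_j^2{\rm Im}z_j}\;e^{-w_a\delta(1-y_j^2)/2+iy_j^2{\rm Im}z_j}.
$$

Every factor of $f$ has modulus at most one because $\|A_j\|_\infty\le1$.

In Proposition 1, choose $\kappa=[k]$ and

$$
Z_j=A_j^{\rm L},\qquad W_j=e^{-iA_j^{\rm L}\otimes F_j},\qquad Z_j'=A_j^{\rm R},\qquad W_j'=e^{iA_j^{\rm R}\otimes F_j'}.
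$$

The primed and unprimed operators generate commuting algebras. By Eqs. (S3) and (S8), $\mathcal M_\eta^{(N)}$ equals $e^{\tau\sum_aw_a}$ times the vacuum expectation of $\mathcal V_\kappa[f]$.

It remains to estimate the sum in Ineq. (S4). Let $(t,s)$ and $(t',s')$ be the integration variables in $[k]_{jl}$ and $[k]_{j'l'}$. The conditions $j'<j$ and $l'>l$ imply $t'\le t+\delta$ and $s'\ge s-\delta$. At fixed $t$, $u=t-s$, and $u'=t'-s'$, they confine $t'$ to an interval of length $(u-u'+2\delta)_+$. Hence

$$
\begin{aligned}
2\sum_{j'<j,\;l'>l}|\kappa_{jl}||\kappa_{j'l'}|&\le2\tau\iint K(u)K(u')(u-u'+2\delta)_+\,du\,du'\\
&\le\tau M+4\tau\delta\|K\|_1^2.
\end{aligned}
$$

Thus $\|\mathcal M^{(N)}_\eta\|\le\exp(\tau\Lambda+4\tau\delta\|K\|_1^2)$. Letting $N\to\infty$ proves Ineq. (13).

### S3. Lower bounds on the heat [Ineqs. (8) and (14)]

Let $p_i$ and $p_j'$ be the eigenvalues of $\varrho_0$ and $\varrho_\tau$. Supplement the two measurements of $H_B$ by measurements in these eigenbases. The random variable $\sigma:=\beta q+\ln p_i-\ln p'_j$ then has mean $\Sigma$.

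For $\eta=\beta(1/2-\lambda)$, Jensen's inequality, the Cauchy–Schwarz inequality, and Ineq. (13) give

$$
e^{-\Sigma/2+\lambda\beta Q}\le\langle e^{-\sigma/2+\lambda\beta q}\rangle={\rm tr}\{\sqrt{\varrho_\tau}\,\mathcal M_\eta(\sqrt{\varrho_0})\}\le e^{\tau\Lambda(\lambda)}.
$$

Substituting $\beta Q=\Sigma+\Delta S$, we obtain

$$
(1-2\lambda)\Sigma\ge2\lambda\Delta S-2\tau\Lambda(\lambda).\tag{S9}
$$

The variable $\mu:=2\lambda/(1-2\lambda)$ ranges over $(0,\infty)$. By Eq. (7), Ineq. (S9) implies $\Sigma\ge\mu\Delta S-\tau\Theta\mu^2/2$. Choosing $\mu=\Delta S/(\tau\Theta)$ proves Ineq. (8). The case $\Delta S=0$ is the second law.

For $\varrho_0=\mathbb I/d$, we have $\|\varrho_0\|_{\rm F}=d^{-1/2}$, and therefore

$$
\langle e^{-\eta q}\,\mathbb 1_{\rm success}\rangle=\langle0|\mathcal M_\eta(\varrho_0)|0\rangle\le d^{-1/2}e^{\tau\Lambda(\lambda)}.
$$

By Markov's inequality, the logarithm of the probability in Ineq. (14) is at most

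$$
-\lambda\ln d+(\tfrac12-\lambda)\xi+\tau\Lambda(\lambda)\le\frac{-\mu\ln d+\xi+\tau\Theta\mu^2/2}{2(1+\mu)}.
$$

Choosing $\mu=\ln d/(\tau\Theta)$ proves Ineq. (14).

### S4. Estimates of the rate $\Theta$ [Ineqs. (9) and (16)]

**Generic bath.** Write $\gamma_\pm=\gamma_a(\pm\omega)$. Equation (5) is equivalent to $w^2+w(\gamma_++\gamma_-)\ge\gamma_+\gamma_-\sinh^2(\lambda\beta\omega)$. Hence

$$
w_a(\lambda)\le\sup_\omega\frac{\gamma_+\gamma_-}{\gamma_++\gamma_-}\sinh^2(\lambda\beta\omega),\tag{S10}
$$

where the ratio is read as zero if $\gamma_\pm=0$. Convexity gives $|\sinh(\lambda\beta\omega)|\le2\lambda|\sinh(\beta\omega/2)|$. Detailed balance gives $2\tilde\gamma_a\sinh(\beta\omega/2)=\gamma_+-\gamma_-$. Together they imply $w_a\le\lambda^2\sup_\omega\gamma_a$.

The same identity shows that $k_a=-\varphi_\lambda*{\rm Im}\,C_a$, where

$$
\varphi_\lambda(u):=\int\frac{d\omega}{2\pi}\frac{\sinh(\lambda\beta\omega)}{\sinh(\beta\omega/2)}e^{i\omega u}=\frac{\beta^{-1}\sin2\pi\lambda}{\cosh(2\pi u/\beta)+\cos2\pi\lambda}\tag{S11}
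$$

is the Poisson kernel of a strip. Expanding its Fourier transform at $\omega=0$ shows that $\varphi_\lambda/(2\lambda)$ is a centered probability density with variance $\beta^2(1/4-\lambda^2)/3\le\beta^2/12$. Therefore

$$
\|K\|_1\le2\lambda\chi_0,\qquad\|uK\|_1\le2\lambda\big(\chi_1+\beta\chi_0/\sqrt{12}\big).
$$

Inequality (9) now follows from $M\le2\|K\|_1\|uK\|_1$.

**Ohmic bath.** Put $x=\beta|\omega|$ and $\theta=2\lambda$, and define

$$
\psi(x):=\frac{x^3}{2\sinh x},\qquad h(x):=\frac{\sinh(x/2)}{x/2}.
$$

The function $\ln h$ is convex and vanishes at zero, so $\sinh(\lambda x)/(\lambda x)\le h(x)^\theta$. Moreover, $\gamma_+\gamma_-/(\gamma_++\gamma_-)\le\alpha x/(2\beta\sinh x)$. Inequality (S10) then gives

$$
\frac{(1-2\lambda)w(\lambda)}{\lambda^2}\le\frac\alpha\beta\sup_x\,(1-\theta)\psi(x)h(x)^{2\theta}.
$$

Let $x_0<3.64$ be the solution of $h(x_0)^2=e$.

- For $x\le x_0$, we have $(1-\theta)h^{2\theta}\le(1-\theta)e^\theta\le1$. The maximum of $\psi$, attained where $\tanh x=x/3$, is below $1.35$.
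- For $x>x_0$, we use $\psi h^2=x\tanh(x/2)\le x$ and $(1-\theta)h^{-2(1-\theta)}\le1/(2e\ln h)$. Since $x/\ln h(x)$ is decreasing, the product is at most $x_0/e<1.35$.

The golden-rule term thus contributes at most $1.35\alpha/\beta$ to $\Theta$.

For the memory term, $k=-(\alpha/2)\,\partial_u(\varphi_\lambda*\mathcal G)$, where $\mathcal G$ is the normalized Gaussian with Fourier transform $e^{-\omega^2/\omega_c^2}$. Both factors of the convolution are even and decreasing on $u>0$, and so is the convolution. It has mass $2\lambda$ and height at most $\varphi_\lambda(0)=\beta^{-1}\tan\pi\lambda$. Hence

$$
\|k\|_1\le\frac\alpha\beta\tan\pi\lambda,\qquad\|uk\|_1=\alpha\lambda.
$$

Since $\cos\pi\lambda\ge1-2\lambda$ and $\sin\pi\lambda\le\pi\lambda$, we get $(1-2\lambda)M/\lambda^2\le2\pi\alpha^2/\beta$. This proves Ineq. (16).

### S5. Tightness in the weak-coupling limit

Take one field with $\gamma=g^2\gamma^{(0)}$, where $\gamma^{(0)}$ is a Schwartz function, and set $\tau=\tau_0/g^2$. Then $\tau w$ is independent of $g$, while $\tau M=O(g^2)$. Let the system consist of $n$ qubits with gap $\omega>0$. Divide $[0,\tau]$ into $n$ equal slots, and let $A(t)$ be $\sigma_x$ of the $m$th qubit during the $m$th slot. We take $g\to0$ first and then $n\to\infty$.

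The kernels in Eq. (S2) have finite first moments, so the terms connecting different slots have total weight $O(ng^2)$. As $g\to0$, the map $\mathcal M_\eta$ therefore factorizes into single-qubit maps. Each of these preserves diagonal matrices, because every term contains an even number of spin flips. On diagonal matrices, the first-order term of the series tends to $(\tau/n)\mathsf L_\eta$, with

$$
\mathsf L_\eta=\begin{pmatrix}-\gamma_-&\gamma_+e^{-\eta\omega}\\ \gamma_-e^{\eta\omega}&-\gamma_+\end{pmatrix}.
$$

The higher orders are $O(n^{-2})$ uniformly in $g$. The same estimates hold for the derivative with respect to $\eta$.

**Generating map.** Let $v(\omega)$ be the largest eigenvalue of the symmetric part of $\mathsf L_\eta$. It solves

$$
(\gamma_++v)(\gamma_-+v)=\tilde\gamma^2\cosh^2(\lambda\beta\omega),
$$

so $\sup_\omega v(\omega)=w(\lambda)$. The expectation of $\mathcal M_\eta$ in the $n$-fold tensor power of the normalized eigenvector is $[1+\tau v/n+O(n^{-2})]^n\to e^{\tau v}$. The exponent in Ineq. (13) is therefore attained in this limit.

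**Mean heat.** Start each qubit in a diagonal state with excited population $p$, where $p_*:=\gamma_-/(\gamma_++\gamma_-)<p<1/2$. Put $\ell:=\ln[(1-p)/p]$. Using $Q=-\partial_\eta{\rm tr}\{\mathcal M_\eta(\varrho_0)\}|_{\eta=0}$, we find

$$
\beta Q\to\tau(\gamma_++\gamma_-)(p-p_*)\,\beta\omega,\qquad\Delta S\to\tau(\gamma_++\gamma_-)(p-p_*)\,\ell.
$$

As $p\downarrow p_*$, we have $\beta\omega-\ell\sim(p-p_*)/[p_*(1-p_*)]$. It follows that

$$
\frac{\Delta S^2}{\tau\Sigma}\to(\beta\omega)^2\frac{\gamma_+\gamma_-}{\gamma_++\gamma_-},
$$

whose supremum over $\omega$ is $G$. The value of $\Delta S$ can be held fixed by adjusting $\tau_0$.

For the converse, note that $\gamma_+\gamma_-/(\gamma_++\gamma_-)\le e^{-\beta|\omega|}\sup\gamma$. The limit $\lambda\to0$ in Ineq. (S10) is thus uniform in $\omega$, and $w(\lambda)\le\lambda^2G[1+o(1)]$. Inequality (S9) with $\lambda=\Delta S/(2\tau G)$ then gives $\Sigma\ge[1-o(1)]\Delta S^2/(2\tau G)$ as $g\to0$ and $\Delta S/(\tau G)\to0$.

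### S6. Bound for Lindblad dynamics [Ineq. (11)]

As in Ref. [4], the jump operators come in pairs $L_k=e^{\beta\omega_k/2}L_{k'}^\dagger$, where $\omega_k$ is the emitted energy. Write $\varrho_t=\sum_np_n|n\rangle\langle n|$, and define

$$
R^k_{mn}:=|\langle m|L_k|n\rangle|^2,\qquad\mathcal J^k_{mn}:=R^k_{mn}p_n-R^{k'}_{nm}p_m.
$$

The standard eigenbasis expressions for the entropy rates [7,20] give

$$
-\dot S=\sum_{p_m>p_n}\mathcal J^k_{mn}\ln\frac{p_m}{p_n},\qquad
\dot\Sigma=\sum_{\mathcal J>0}\mathcal J^k_{mn}\ln\frac{R^k_{mn}p_n}{R^{k'}_{nm}p_m}\ge\sum_{\mathcal J>0}\frac{(\mathcal J^k_{mn})^2}{R^k_{mn}p_n}.
$$

The sums run over $k,m,n$, and the last step uses $\ln z\ge1-1/z$.

Drop the negative terms of $-\dot S$ and apply the Cauchy–Schwarz inequality. Since $z\ln^2z\le4e^{-2}$ on $(0,1]$,

$$
(-\dot S)_+^2\le\dot\Sigma\sum_{p_m>p_n}R^k_{mn}p_n\ln^2\frac{p_m}{p_n}\le\frac{4\dot\Sigma}{e^2}\sum_k{\rm tr}\{L_kL_k^\dagger\varrho_t\}\le\frac{4\dot\Sigma}{e^2}\sum_k\|L_k\|_\infty^2.
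$$

Taking square roots, integrating over time, and applying the Cauchy–Schwarz inequality again gives $\Delta S^2\le4e^{-2}\tau\overline\Gamma\,\Sigma$ for $\Delta S\ge0$. This is Ineq. (11).
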